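\documentclass[11pt]{article}

\usepackage[british]{babel}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A Short Proof of Convergence for the Stationary Distribution of
  Finite Element Discretised SPDEs}
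\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  This article concerns semilinear stochastic heat equations on an
  interval, discretised in space with $n$ linear finite elements.  Voss
  showed that the resulting error in the stationary distribution is
  $\CO(1/n)$ in total variation norm.  We give a short proof of this
  theorem, under the same assumptions and with an explicit constant.
  The key observation is that the density of the stationary
  distribution with respect to the Gaussian reference measure has a
  bounded second derivative.
\end{abstract}

\bigskip

\noindent
\textbf{keywords:} SPDEs, finite elements, stationary distribution,
total variation, Glaeser's inequality


\section*{Introduction}

The subject of this article is the stochastic partial differential
equation (SPDE)
\begin{equation}\label{E:intro}
  \partial_t u = \partial_x^2 u + F'(u) + \sqrt{2}\,\partial_t w
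  \qquad \mbox{on } [0,\infty)\times[0,1],
\end{equation}
driven by space-time white noise, with boundary conditions which make
$\partial_x^2$ negative definite.  The potential $F$ is bounded from
above and $F''$ is bounded.  Many conditioned diffusions can be sampled
by running such an equation to equilibrium \citep{HSV07}, and so it is
of interest how far the equilibrium moves when space is discretised.

For linear finite elements of width $1/n$ the answer was given by
\citet{Vo12}: the joint distribution of the values at the grid points is
correct up to an error $\CO(1/n)$ in total variation norm.  Later work
has addressed related questions.  \citet{BK17} use a Poisson equation to
treat fully discrete schemes, for smooth test functions, and
\citet{Br22} obtains total variation bounds for a time discretisation.
For the theorem of Voss we know of no proof other than the original one.

The original proof writes a path as a piecewise linear function plus a
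chain of Brownian bridges, and estimates how much the bridges change the
exponent $\int_0^1 F(u)\,dx$ of the stationary density.  Passing from an
error in the exponent to a distance between measures is also the
approach of \citet{CDS10} for Bayesian inverse problems.  The bridges
have size $n^{-1/2}$, so that the rate $1/n$ has to come from
cancellation between different bridges in the first-order Taylor term.
Voss bounds the variance of this term using moments of the supremum of
the path, then treats the second-order term, and finally controls
exponential moments of both, the latter by Fernique's theorem.

We keep the decomposition of the path, but expand the density
$G(u) = \exp\bigl(\int_0^1 F(u)\,dx\bigr)$ instead of its exponent.  The
two assumptions on $F$ together imply that the second derivative of $G$
is bounded.  The distribution on the grid only involves the
\emph{average} of $G$ over the bridges, and in this average the
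first-order term is exactly zero.  Thus all the estimates listed above
are replaced by a single number, the mean square $1/(6n)$ of the
bridges.  The Gaussian part of the argument is shortened as well: one
integration by parts replaces the explicit covariance function and the
separate checks for four types of boundary conditions.

The individual tools are classical.  The bound on the second derivative
comes from the inequality of \citet{Gl63}, and the integration by parts
is the one which shows that finite elements in one dimension are exact
at the nodes \citep{To69}.  Averaging over the unresolved part of a path
is known for path integrals as partial averaging \citep{DCF85}.  The
fact that a centred perturbation affects the mean of a smooth function
only at second order is standard in weak error analysis; compare
\citet[lemma~2.2]{GS14}.  Our contribution is to combine these tools.
Apart from textbook facts, we quote only the formulas for the stationary
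distribution of a gradient system, in infinite and in finite dimensions.
Neither involves any approximation, and Voss takes both as known, too.

\bigskip

Section~\ref{S:SPDE} fixes the assumptions and recalls the stationary
distribution of~\eqref{E:intro}.  Section~\ref{S:SDE} describes the
discretisation and relates its Gaussian part to that of the SPDE.  In
section~\ref{S:result} we prove the theorem, and also its counterpart on
path space.  Section~\ref{S:example} evaluates the error bound for two
equations.


\section{The Continuum Equation}
\label{S:SPDE}

Let $\CH = \rL^2\bigl([0,1],\R\bigr)$, with inner product
$\la\,\cdot\,,\,\cdot\,\ra$ and norm $\|\cdot\|$.  Given real pairs
$(\alpha_0,\beta_0), (\alpha_1,\beta_1) \neq (0,0)$, let $\CL$ be the
self-adjoint operator $\partial_x^2$ with domain
\begin{equation*}
  \CD(\CL) = \bigl\{ u\in\rH^2 \bigm|
    \alpha_0 u(0) - \beta_0 u'(0) = 0,\;
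    \alpha_1 u(1) + \beta_1 u'(1) = 0 \bigr\}.
\end{equation*}
We read~\eqref{E:intro} as the evolution equation
\begin{equation}\label{E:SPDE}
  du(t) = \CL u(t)\,dt + f\bigl(u(t)\bigr)\,dt + \sqrt{2}\,dw(t),
\end{equation}
where $w$ is a cylindrical Wiener process on~$\CH$.  The following
assumptions, which are those of \citet{Vo12}, are in force throughout.
\begin{enumerate}
\item The operator $\CL$ is negative definite.  As its spectrum is
  discrete, there is then a $\lambda>0$ with
  $\la\CL u,u\ra \leq -\lambda\|u\|^2$ for all $u\in\CD(\CL)$.
\item We have $f=F'$, where $F\in\rC^2(\R,\R)$ is bounded from above and
  $K = \sup|F''|$ is finite.  Adding a constant to $F$ does not
  change~$f$, so we may and do assume $F\leq 0$.
\end{enumerate}

To deal with all boundary conditions at once, set
$\gamma_i = \alpha_i/\beta_i$ if $\beta_i\neq0$ and $\gamma_i=0$
otherwise.  Let $V$ consist of those $v\in\rH^1$ which vanish at every
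end point $i\in\{0,1\}$ with $\beta_i=0$, and define
\begin{equation*}
  B(u,v) = -\int_0^1 u'v'\,dx - \gamma_0\,u(0)v(0) - \gamma_1\,u(1)v(1)
  \qquad \forall u,v\in V.
\end{equation*}
Integration by parts gives
\begin{equation}\label{E:parts}
  B(u,v) = \la\CL u,v\ra \qquad \forall u\in\CD(\CL),\ v\in V.
\end{equation}
In the $\rH^1$-norm, $B$ is continuous and $\CD(\CL)$ is dense in~$V$.
Hence $B(v,v)\leq-\lambda\|v\|^2$ holds for all $v\in V$.

The stationary distribution of~\eqref{E:SPDE} is described by the
following classical result; see \citet{Za89} or
\citet[corollary~4.5]{HSV07}.

\begin{lemma}\label{L:mu}
  Let $\nu$ be the Gaussian measure $\CN\bigl(0,(-\CL)^{-1}\bigr)$
  on~$\CH$, and let
  \begin{equation*}
    G(u) = \exp\Bigl(\int_0^1 F\bigl(u(x)\bigr)\,dx\Bigr),
    \qquad Z = \int G\,d\nu \in (0,1].
  \end{equation*}
  Then \eqref{E:SPDE} has exactly one stationary distribution~$\mu$, and
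  $d\mu/d\nu = G/Z$.
\end{lemma}

The measure $\nu$ is carried by the continuous functions, as
lemma~\ref{L:split} will confirm, and so we regard $\nu$ and $\mu$ as
measures on $\rC\bigl([0,1],\R\bigr)$.


\section{Finite Element Discretisation}
\label{S:SDE}

For $n\geq2$ the grid points $0, 1/n, \ldots, 1$ divide $[0,1]$ into $n$
cells.  Let $\varphi_i$ be the continuous function which is affine on
every cell, equals~$1$ at $i/n$ and vanishes at all other grid points.
Let $I$ be the set of all $i\in\{0,\ldots,n\}$ with $\varphi_i\in V$,
so that only the Dirichlet end points are left out.  We pass between
functions $u$ and vectors $a\in\R^I$ using the maps
\begin{equation*}
  \Pi u = \bigl(u(i/n)\bigr)_{i\in I},
  \qquad
  Ja = \sum_{i\in I} a_i\varphi_i.
\end{equation*}
The stiffness matrix, the mass matrix and the discretised drift are
\begin{equation*}
  L^{(n)}_{ij} = B(\varphi_i,\varphi_j), \qquad
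  M_{ij} = \la\varphi_i,\varphi_j\ra, \qquad
  f_n(a)_i = \bigl\la\varphi_i, f(Ja)\bigr\ra
  \qquad \forall i,j\in I.
\end{equation*}
Since $a^\top Ma = \|Ja\|^2$ and
$a^\top L^{(n)}a = B(Ja,Ja) \leq -\lambda\|Ja\|^2$, the symmetric
matrices $M$ and $-L^{(n)}$ are positive definite.

\begin{definition}
  With $W$ a standard Brownian motion in~$\R^I$, we call
  \begin{equation}\label{E:FE}
    dU_t = M^{-1}\bigl(L^{(n)}U_t + f_n(U_t)\bigr)\,dt
      + \sqrt{2}\,M^{-1/2}\,dW_t
  \end{equation}
  the \emph{finite element equation} belonging to~\eqref{E:SPDE}.
\end{definition}

The two lemmas of this section express the stationary distributions of
\eqref{E:FE} and~\eqref{E:SPDE} in terms of the same Gaussian vector.
Both facts appear in \citet{Vo12}.  We include proofs; the second one
differs from his.

\begin{lemma}\label{L:mu-n}
  Let $\nu_n = \CN\bigl(0,(-L^{(n)})^{-1}\bigr)$ and
  $Z_n = \int G\circ J\,d\nu_n$.  Then \eqref{E:FE} has exactly one
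  stationary distribution~$\mu_n$, and
  $d\mu_n/d\nu_n = (G\circ J)/Z_n$.
\end{lemma}

\begin{proof}
  If $\Psi\in\rC^2(\R^I,\R)$ has bounded second derivatives and
  $\e^\Psi$ is integrable, then the Langevin equation
  $dY_t = \nabla\Psi(Y_t)\,dt + \sqrt2\,dW_t$ has a unique stationary
  distribution, with Lebesgue density proportional to $\e^\Psi$
  \citep[theorem~2.1]{RT96}.  The function
  $\Phi(a) = \frac12 a^\top L^{(n)}a + \int_0^1 F(Ja)\,dx$ has gradient
  $L^{(n)}a + f_n(a)$, so $Y = M^{1/2}U$ solves the Langevin equation
  for $\Psi(y) = \Phi(M^{-1/2}y)$.  The conditions on $\Psi$ hold
  because $|F''|\leq K$, $F\leq0$ and $L^{(n)}$ is negative definite.
  Transforming back, $\mu_n$ has Lebesgue density proportional to
  $\e^{\Phi(a)} = G(Ja)\exp\bigl(\frac12 a^\top L^{(n)}a\bigr)$.
\end{proof}

From now on, let $X\sim\nu_n$.  Independently of $X$, let $R$ be the
random continuous function on $[0,1]$ whose restrictions to the cells
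are independent Brownian bridges from $0$ to~$0$.  On a cell $[p,q]$ the
covariance function of $R$ is
\begin{equation}\label{E:bridge}
  k(x,y) = \frac{(x\wedge y - p)(q - x\vee y)}{q-p}.
\end{equation}
Each cell contributes $\int_p^q k(x,x)\,dx = 1/(6n^2)$ to $\E\|R\|^2$,
and thus
\begin{equation}\label{E:R}
  \E\|R\|^2 = \frac{1}{6n}.
\end{equation}

\begin{lemma}\label{L:split}
  The random function $JX+R$ has distribution~$\nu$.
\end{lemma}

\begin{proof}
  As $JX+R$ is centred Gaussian, we only need to show that
  $\Var\la g, JX+R\ra = \la g,u\ra$ for every $g\in\CH$, where
  $u = (-\CL)^{-1}g$.  Write $u = J\Pi u + r$.  Then $r$ vanishes at all
  grid points and satisfies $-r''=g$ inside every cell.

  Since $\varphi_i'$ is constant on every cell, we have
  $B(r,\varphi_i)=0$ for all $i\in I$.  By~\eqref{E:parts}, the vector
  $b$ with components $b_i = \la g,\varphi_i\ra$ therefore satisfies
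  $b_i = -B(u,\varphi_i) = -(L^{(n)}\Pi u)_i$, and we get
  \begin{equation*}
    \Var\la g,JX\ra = b^\top(-L^{(n)})^{-1}b = b^\top\Pi u
    = \la g,J\Pi u\ra.
  \end{equation*}
  The kernel~\eqref{E:bridge} is the Green's function of
  $-\partial_x^2$ on $[p,q]$ with zero boundary values, so that
  $r(x) = \int_p^q k(x,y)g(y)\,dy$ on this cell.  Summing over the cells
  gives $\Var\la g,R\ra = \la g,r\ra$.  The two variances add up to
  $\la g,u\ra$, as required.
\end{proof}


\section{Main Result}
\label{S:result}

We can now state the theorem of Voss, in a quantitative form.  We write
$\rho(\psi) = \int\psi\,d\rho$ and
$\|\rho-\rho'\|_\TV = \sup|\rho(\psi)-\rho'(\psi)|$, where the supremum
is over all measurable $\psi$ with $|\psi|\leq1$.

\begin{theorem}\label{T:result}
  Under the assumptions of section~\ref{S:SPDE}, the stationary
  distributions $\mu$ of~\eqref{E:SPDE} and $\mu_n$ of~\eqref{E:FE}
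  satisfy
  \begin{equation*}
    \bigl\|\mu\circ\Pi^{-1} - \mu_n\bigr\|_\TV \leq \frac{K}{3Z\,n}
    \qquad \forall n\geq2.
  \end{equation*}
  Since $K$ and $Z$ do not depend on~$n$, the distance is $\CO(1/n)$.
\end{theorem}

The proof needs one auxiliary result, a Taylor formula for $G$ in which
the remainder is bounded independently of the base point.  Although $f$
may be unbounded, it can only be large where $F$ is very negative, and
there the exponential is small.

\begin{lemma}\label{L:Taylor}
  For all $v,r\in\rC\bigl([0,1],\R\bigr)$ we have
  \begin{equation*}
    \bigl| G(v+r) - G(v) - G(v)\,\la f(v),r\ra \bigr| \leq K\|r\|^2.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $h(t) = \int_0^1 F(v+tr)\,dx$ and $\kappa = K\|r\|^2$.  Then
  $h\leq0$ and $|h''|\leq\kappa$, and so
  \begin{equation*}
    0 \geq h(t+s) \geq h(t) + s\,h'(t) - \frac{\kappa}{2}s^2
    \qquad \forall s,t\in\R.
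  \end{equation*}
  Taking $s = h'(t)/\kappa$ gives Glaeser's inequality
  \begin{equation}\label{E:Glaeser}
    (h')^2 \leq 2\kappa|h|.
  \end{equation}
  (If $\kappa=0$, letting $s\to\pm\infty$ shows $h'=0$ instead.)  Using
  $1+y\leq\e^y$ we find
  \begin{equation*}
    \bigl|(\e^h)''\bigr|
    = \bigl|(h')^2 + h''\bigr|\,\e^{h}
    \leq 2\kappa\bigl(|h|+1\bigr)\e^{-|h|}
    \leq 2\kappa.
  \end{equation*}
  The claim is now Taylor's formula for $t\mapsto\e^{h(t)} = G(v+tr)$
  on~$[0,1]$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T:result}]
  Fix $a\in\R^I$.  Since $R$ is centred, we have
  $\E\la f(Ja),R\ra = 0$.  Thus lemma~\ref{L:Taylor} and~\eqref{E:R}
  give
  \begin{equation}\label{E:average}
    \bigl|\E\,G(Ja+R) - G(Ja)\bigr| \leq \frac{K}{6n}.
  \end{equation}
  Let $\psi\colon\R^I\to[-1,1]$ be measurable.  Because
  $\Pi(JX+R) = X$, lemmas \ref{L:mu}, \ref{L:mu-n} and~\ref{L:split}
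  show that
  \begin{equation*}
    Z\,\mu(\psi\circ\Pi) - Z_n\,\mu_n(\psi)
    = \E\Bigl(\psi(X)\bigl(G(JX+R) - G(JX)\bigr)\Bigr).
  \end{equation*}
  Integrating over $R$ first and using~\eqref{E:average}, we see that
  the modulus of this quantity is at most $K/(6n)$.  The choice
  $\psi=1$ gives $|Z-Z_n|\leq K/(6n)$, and hence
  \begin{equation}\label{E:normalise}
    Z\,\bigl|\mu(\psi\circ\Pi) - \mu_n(\psi)\bigr|
    \leq \bigl|Z\,\mu(\psi\circ\Pi) - Z_n\,\mu_n(\psi)\bigr| + |Z_n-Z|
    \leq \frac{K}{3n}.
  \end{equation}
  Taking the supremum over $\psi$ finishes the proof.
\end{proof}

\citet{Vo12} also compares the two distributions on path space, after
joining the grid values by Brownian bridges.  Here test functions can
depend on~$R$, so the first-order term no longer averages to zero, but
it is easy to bound.

\begin{definition}
  We write $\hat\mu_n$ for the distribution of $JY+R$ on
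  $\rC\bigl([0,1],\R\bigr)$, where $Y\sim\mu_n$ is independent of~$R$.
\end{definition}

\begin{corollary}\label{C:path}
  Under the assumptions of section~\ref{S:SPDE} we have
  \begin{equation*}
    \bigl\|\mu - \hat\mu_n\bigr\|_\TV \leq \frac{\sqrt{K}+K}{Z\,n}
    \qquad \forall n\geq2.
  \end{equation*}
\end{corollary}

\begin{proof}
  Let $v$ be continuous.  Inequality~\eqref{E:Glaeser} with $r=f(v)$ and
  $t=0$ yields $\|f(v)\|^2\leq2K|h(0)|$, and so
  $G(v)^2\|f(v)\|^2 \leq 2K|h(0)|\,\e^{-2|h(0)|} \leq K$.  Independence
  of the bridges, with the Cauchy--Schwarz inequality on each cell,
  gives $\E\la g,R\ra^2\leq\|g\|^2/(6n^2)$ for all $g\in\CH$.  By
  lemma~\ref{L:Taylor} and~\eqref{E:R} we therefore have
  \begin{equation*}
    \E\bigl|G(v+R) - G(v)\bigr|
    \leq \frac{\sqrt{K}}{\sqrt6\,n} + \frac{K}{6n}
    \leq \frac{\sqrt{K}+K}{2n}.
  \end{equation*}
  For measurable $\psi\colon\rC\bigl([0,1],\R\bigr)\to[-1,1]$, the same
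  bound then applies to the modulus of
  \begin{equation*}
    Z\,\mu(\psi) - Z_n\,\hat\mu_n(\psi)
    = \E\Bigl(\psi(JX+R)\bigl(G(JX+R) - G(JX)\bigr)\Bigr),
  \end{equation*}
  and we conclude as in~\eqref{E:normalise}.
\end{proof}


\section{Examples}
\label{S:example}

To turn theorem~\ref{T:result} into a numerical bound, only a lower
bound for $Z$ is needed.  Let $C$ be the Green's function of~$-\CL$.  If
$F(u)\geq-u^2/2$ for all $u\in\R$, then Jensen's inequality gives
\begin{equation}\label{E:Jensen}
  Z \geq \exp\Bigl(-\frac12\int\|u\|^2\,d\nu(u)\Bigr)
  = \exp\Bigl(-\frac12\int_0^1 C(x,x)\,dx\Bigr).
\end{equation}

Our first example is a case of the Ornstein--Uhlenbeck example in
\citet{Vo12}:
\begin{equation*}
  \partial_t u = \partial_x^2 u - u + \sqrt2\,\partial_t w,
  \qquad \partial_x u(t,0) = u(t,0), \quad \partial_x u(t,1) = -u(t,1).
\end{equation*}
Here $F(u) = -u^2/2$ and $K=1$, while
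$C(x,y) = (1+x\wedge y)(2-x\vee y)/3$.  From~\eqref{E:Jensen} we get
$Z\geq\e^{-13/36}>2/3$, and thus
$\|\mu\circ\Pi^{-1}-\mu_n\|_\TV\leq1/(2n)$.

For an example where $F$ is not concave, take
\begin{equation*}
  \partial_t u = \partial_x^2 u - \sin u + \sqrt2\,\partial_t w,
  \qquad u(t,0) = u(t,1) = 0.
\end{equation*}
Now $F(u) = \cos u - 1\geq-u^2/2$, $K=1$ and $C(x,x) = x(1-x)$.  This
gives $Z\geq\e^{-1/12}$ and
$\|\mu\circ\Pi^{-1}-\mu_n\|_\TV\leq0.37/n$.  With $40$ elements, for
instance, the equilibrium mean of every function of the grid values with
range in $[-1,1]$ is correct to within~$0.01$.


\end{document}
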